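\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\gr}{\operatorname{gr}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Isomorphisms of the higher rank Racah algebras\\ and the uniqueness of the Regge symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\begin{center}{\bf Abstract}\end{center}
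The isomorphism problem for the special Racah algebras is solved in every rank and for all values of the central parameters. For $N\geq4$, any isomorphism between two central quotients of $sR(N)$ comes from a permutation of the $N+1$ spins. No compatibility with the filtration is assumed. Thus the Regge isomorphism of rank one has no analogue in higher rank, and the full automorphism group of $sR(N)$ is $\fS_{N+1}$. These results follow from an intrinsic description of the intermediate Casimir elements: up to affine changes, they are the only elements with respect to which the algebra has tridiagonal generators. In particular, the connection graph is determined by the abstract algebra. The proof rests on a rigidity property of the classical limit, obtained from a fixed point argument on the Grassmannian of isotropic planes.

\medskip
\textbf{MSC2020 database:} 16W20; 33C80; 17B63; 14R20
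\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The Racah algebra governs the recoupling of three $su(2)$ spins into a fourth one. Its most surprising feature is inherited from the $6j$-symbols. Besides permutations of the spins, these admit the symmetry
\begin{equation}\label{eq:regge}
j_i\ \mapsto\ \tfrac12(j_0+j_1+j_2+j_3)-j_i
\end{equation}
discovered by Regge \cite{Regge}. It reflects an isomorphism between Racah algebras with different parameters \cite{GZ}, and it is tied to the Weyl group of type $D_4$ \cite{Boalch}.

The recoupling of $N$ spins leads to the higher rank Racah algebra \cite{DGVV}. Its special quotient $sR(N)$ is the centralizer of the diagonal $sl_2$ in $U(sl_2)^{\otimes N}$ \cite{CGPV}. It underlies the $3nj$-symbols, the multivariate Racah polynomials and the generic superintegrable models on spheres \cite{GI,KMP}. Cramp\'e, Frappat and Ragoucy \cite{CFR} found an action of $\fS_5$ on $sR(4)$. They used it to organize a web of abelian subalgebras, the connection graph, and to derive the properties of bivariate Racah polynomials. They also predicted an action of $\fS_{N+1}$ on $sR(N)$. For the $q$-deformed algebras, an action of the braid group was constructed in \cite{CFPR}.

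These works exhibit symmetries, but do not tell whether others exist. There could be further Regge-type isomorphisms, or further abelian subalgebras leading to new bispectral functions. The difficulty is that an isomorphism need not respect degrees. For instance, the central quotients of $U(sl_2)$ have infinite-dimensional automorphism groups \cite{Dixmier}. The general theory of quantized symplectic singularities \cite{Losev} classifies \emph{filtered} algebras and does not address this point. To our knowledge, the only Racah algebras whose isomorphisms have been determined are those of rank one. They are deformations of the Kleinian singularity $D_4$, and were treated by Levy \cite{Levy}.
\\

In this paper, these questions are answered in every rank. Let $A_\mu$ be the quotient of $sR(N)$ in which the central elements $C_0,\dots,C_N$ take arbitrary complex values $\mu_0,\dots,\mu_N$, and let $C_I$ denote the intermediate Casimir elements.

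\begin{theo*}
\begin{enumerate}
\item For $N\geq3$, the only nonscalar elements of $A_\mu$ with respect to which $A_\mu$ has tridiagonal generators are the affine functions of a single $C_I$.
\item For $N\geq4$, the isomorphisms $A_\mu\to A_\nu$ are exactly the maps $C_I\mapsto C_{\pi(I)}$, where $\pi\in\fS_{N+1}$ satisfies $\nu_{\pi(i)}=\mu_i$ for all $i$.
\item For $N\geq3$, the group of all automorphisms of $sR(N)$ is $\fS_{N+1}$.
\end{enumerate}
\end{theo*}

Section \ref{sec:def} recalls the definitions and describes the classical limit of $A_\mu$. It is the quotient of the minimal nilpotent orbit closure of $so(N+1)$ by a group of sign changes. The central step is section \ref{sec:rigid}, where we show that this quotient carries no nonzero locally nilpotent homogeneous Hamiltonian derivation. Such a derivation would give an equivariant map with an image of dimension at most $N-2$, whereas a fixed point argument forces this dimension to be at least $N-1$. The argument is an instance of the method of Reichstein and Youssin \cite{RY} for bounding essential dimension.

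In section \ref{sec:tri}, this rigidity is used to classify the tridiagonal elements. Controlling degrees through the leading terms of commutator identities is a classical strategy, used in rank one in \cite{Levy}. The isomorphisms and the automorphism groups are deduced in section \ref{sec:iso}. Open problems are listed in section \ref{sec:conclu}, and the formulas specific to rank one are collected in appendix \ref{app:R3}.

\section{Special Racah algebra $sR(N)$}\label{sec:def}

\subsection{Definitions and permutation symmetries}

All algebras and homomorphisms are unital and over $\CC$. We fix $N\geq3$ and set $m=N+1$ and $\cN=\{0,1,\dots,N\}$.

Let $\bJ=(J_1,J_2,J_3)$ be a basis of $sl_2$ with $[J_1,J_2]=\mathrm{i}J_3$ and cyclic permutations. Write $\bJ^{(i)}$ for its copy in the $i$th factor of $U(sl_2)^{\otimes N}$. For $I\subseteq\{1,\dots,N\}$, put
\[
\bJ^I=\sum_{i\in I}\bJ^{(i)},\qquad C_I=\bJ^I\cdot\bJ^I .
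\]
It is proved in \cite{CGPV} that $sR(N)$, originally given by generators and relations, is isomorphic to the centralizer of $\bJ^{\{1,\dots,N\}}$, and that this centralizer is generated by the $C_i$ and $C_{ij}$ with $1\leq i,j\leq N$. We work with this realization.

For $I\subseteq\cN$ containing $0$, we set $C_I=C_{\cN\setminus I}$. The elements $C_0=C_{1\dots N}$ and $C_1,\dots,C_N$ are central. For $\mu\in\CC^m$, define
\[
A_\mu=sR(N)/(C_i-\mu_i\ :\ i\in\cN).
\]
In terms of spins, $\mu_i=j_i(j_i+1)$.

A \emph{split} is an unordered partition of $\cN$ into two parts, each with at least two elements. We denote it by either of its parts. There are $2^N-N-2$ splits. Two splits are \emph{compatible} if a part of one is disjoint from a part of the other.

\begin{prop}\label{prop:perm}
The group $\fS_m$ of permutations of $\cN$ acts on $sR(N)$ by $C_I\mapsto C_{\pi(I)}$. If $I$ and $J$ are compatible, then $C_I$ and $C_J$ commute. For each $i\in\cN$,
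\begin{equation}\label{eq:linear}
\sum_{j\neq i}C_{ij}=(m-4)\,C_i+\sum_{j\in\cN}C_j\,.
\end{equation}
\end{prop}

\begin{proof}
We use the standard description by Hamiltonian reduction. Add a tensor factor labeled $0$, and let $\mathcal I$ be the left ideal of $U(sl_2)^{\otimes m}$ generated by the components of $\bJ^{\cN}$. By the PBW theorem, $U(sl_2)^{\otimes m}=U(sl_2)^{\otimes N}\oplus\mathcal I$, and both summands are stable under the diagonal adjoint action. Hence $sR(N)$ is the quotient of $(U(sl_2)^{\otimes m})^{sl_2}$ by its two-sided ideal $\mathcal I^{sl_2}$. The group $\fS_m$ acts on this quotient by permuting the factors.

The identity
\[
\bJ^I\cdot\bJ^I-\bJ^{\cN\setminus I}\cdot\bJ^{\cN\setminus I}=(\bJ^I-\bJ^{\cN\setminus I})\cdot\bJ^{\cN}\in\mathcal I
\]
shows that $C_I$ is the class of $\bJ^I\cdot\bJ^I$ for every $I\subseteq\cN$. This gives the first two assertions. Relation \eqref{eq:linear} expresses that $\bJ^{(i)}\cdot\bJ^{\cN}\in\mathcal I$.
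\end{proof}

\subsection{The classical limit}

The algebras $sR(N)$ and $A_\mu$ are filtered by the PBW degree. The leading term of an element $a$ in the associated graded algebra is called its \emph{symbol} and is denoted by $\bar a$. Commutators induce a Poisson bracket of degree $-1$ on symbols, and we write $\partial_f=\{f,\cdot\}$.

Equip $\CC^m$ with its standard symmetric bilinear form and orthonormal basis $(e_i)_{i\in\cN}$. Let $\cO\subset\Lambda^2\CC^m$ be the cone of bivectors $u\wedge u'$ such that $u$ and $u'$ span a totally isotropic subspace. Its coordinates $\ell_{ij}=-\ell_{ji}$ are given degree one. The projective variety $\PP(\cO)$ is the Grassmannian of isotropic planes. It is smooth of dimension $2m-7$. It is irreducible for $m\geq5$ and has two components for $m=4$.

Under $\Lambda^2\CC^m\simeq so(m)^*$, the set $\cO\setminus\{0\}$ is a coadjoint orbit of $O(m)$. It is therefore symplectic, of dimension $2m-6$. For distinct indices, $\{\ell_{ij},\ell_{jk}\}$ is a nonzero multiple of $\ell_{ik}$, and $\{\ell_{ij},\ell_{kl}\}=0$.

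The group $\Gamma=\{\pm1\}^m$ acts by $\ell_{ij}\mapsto\varepsilon_i\varepsilon_j\ell_{ij}$ and permutes the components of $\cO$ transitively. We set
\[
B=\CC[\cO]^\Gamma .
\]

\begin{prop}\label{prop:gr}
The elements $C_0,\dots,C_N$ generate a polynomial algebra $\cZ$, and $sR(N)$ is a free $\cZ$-module with a basis containing $1$. For every $\mu$, there is an isomorphism of graded Poisson algebras $\gr A_\mu\simeq B$, for a suitable normalization of the bracket of $\cO$. The symbol of $C_{ij}$ is $p_{ij}=c_0\,\ell_{ij}^2$, with a fixed constant $c_0\neq0$. For a split $I$, the symbol of $C_I$ is $p_I=\sum_{\{i,j\}\subseteq I}p_{ij}$.
\end{prop}

\begin{proof}
We have $\gr sR(N)=\CC[\xi_1,\dots,\xi_N]^{SL_2}$, where $\xi_i\in sl_2^*\simeq S^2\CC^2$. Put $\xi_0=-(\xi_1+\dots+\xi_N)$. The symbol of $C_I$ is $q(\sum_{i\in I}\xi_i)$, where $q$ is an invariant quadratic form.

The equations $q(\xi_1)=\dots=q(\xi_N)=0$ define a product of reduced irreducible cones, on which $q(\xi_0)$ is not identically zero. So the symbols of the $C_i$ form a regular sequence in the polynomial ring. By complete reducibility, they also form one in its invariant subring. This subring is then free over the polynomial algebra they generate. Lifting a homogeneous basis gives the first assertion, together with
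\[
\gr A_\mu=\big(\CC[\xi_1,\dots,\xi_N]/(q(\xi_0),\dots,q(\xi_N))\big)^{SL_2}.
\]

The map $v\mapsto v^2$ identifies $\CC^2/\pm1$ with the cone $q=0$, and it is Poisson for a suitable constant symplectic form. Writing $\xi_i=v_i^2$, we get
\[
\gr A_\mu=\big(\CC[v_0,\dots,v_N]/(v_0^2+\dots+v_N^2)\big)^{SL_2\times\Gamma}.
\]
Regard the $v_i$ as the columns of a $2\times m$ matrix. The three equations $\sum v_i^2=0$ say that its rows span an isotropic subspace. They define a smooth scheme of dimension $2m-3$ at the matrices of rank two, and the solutions of lower rank form a set of dimension $m<2m-3$. The scheme is thus a reduced complete intersection. By the first fundamental theorem, its quotient by $SL_2$ is $\cO$, with $\ell_{ij}=\det(v_i,v_j)$. Finally, $q(v_i^2+v_j^2)$ is a nonzero multiple of $\det(v_i,v_j)^2$. (That the $p_I$ are nonzero is checked in lemma \ref{lem:splits} below.)
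\end{proof}

We record three consequences.
\begin{itemize}
\item The algebra $B$ is a domain, and hence so is $A_\mu$.
\item We have $B_0=\CC$ and $B_1=0$. The space $B_2$ is spanned by the $p_{ij}$ with $1\leq i<j\leq N$, and their sum is zero.
\item If $f\in B$ is not constant, then $\partial_f$ is nonzero on $B$. Otherwise it would vanish on the finite extension $\CC[\cO]$, although $\cO\setminus\{0\}$ is symplectic. Therefore the center of $A_\mu$ is $\CC$. Expanding a central element of $sR(N)$ in a $\cZ$-basis containing $1$, we see that the center of $sR(N)$ is $\cZ$.
\end{itemize}

\subsection{Restriction to fewer spins}

Let $Q\subseteq\cN$ with $|Q|\geq4$. Setting $\xi_i=0$ for $i\notin Q$ defines a surjective Poisson homomorphism from $B$ to the analogous algebra $B_Q$ for the index set $Q$. It sends $p_I$ to $p_{I\cap Q}$, which is zero unless $I\cap Q$ is a split of $Q$.

When $Q=\{i,j,k,l\}$, the three splits of $Q$ give the elements $x_1=p_{ij}$, $x_2=p_{jk}$ and $x_3=p_{ik}$. The bracket $F=\{x_1,x_2\}$ is a nonzero multiple of $\ell_{ij}\ell_{jk}\ell_{ik}$. Hence $x_1$ and $x_2$ are algebraically independent, and
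\begin{equation}\label{eq:D4}
x_1+x_2+x_3=0,\qquad F^2=c_1\,x_1x_2x_3\qquad(c_1\neq0).
\end{equation}

\begin{lemm}\label{lem:splits}
Every $p_I$ is nonzero. Let $I$ and $J$ be distinct splits.
\begin{enumerate}
\item If they are compatible, there is a five-element set $Q=\{i,j,h,k,l\}$ on which $p_I$ and $p_J$ restrict to $p_{ij}$ and $p_{kl}$.
\item The symbols $p_I$ and $p_J$ are linearly independent.
\item The elements $C_I$ and $C_J$ commute in $A_\mu$ if and only if $I$ and $J$ are compatible.
\end{enumerate}
\end{lemm}

\begin{proof}
Choosing two indices in each part of $I$, we restrict $p_I$ to $x_1\neq0$.

Suppose that $I$ and $J$ are compatible, and represent them by disjoint parts. As the splits are distinct, $I\cup J\neq\cN$. Take $i,j\in I$, then $k,l\in J$ and $h\notin I\cup J$. This proves 1. Discarding $l$ kills $p_{kl}$ but not $p_{ij}$, and discarding $i$ does the opposite. So the two symbols are independent.

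If $I$ and $J$ are not compatible, choose one index in each of the four intersections of their parts. The two symbols restrict to $x_1$ and $x_2$, which are independent and have a nonzero bracket. Together with proposition \ref{prop:perm}, this proves 2 and 3.
\end{proof}

\section{Rigidity of the classical limit}\label{sec:rigid}

\subsection{Equivariant maps of the isotropic cone}

The next proposition says that a map commuting with the sign changes cannot compress $\cO$ to half of its dimension. Its proof is a valuative form of the fixed point method of \cite{RY}.

\begin{prop}\label{prop:compress}
Let $\Phi:\cO\to\cO$ be a nonzero $\Gamma$-equivariant polynomial map, whose components $\Phi_{rs}=\ell_{rs}\circ\Phi$ are homogeneous of the same positive degree. Then, on each irreducible component of $\cO$, the $\Phi_{rs}$ generate a field of transcendence degree at least $m-2$.
\end{prop}

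\begin{proof}
Fix a component $\cO'$. By equivariance, $\Phi$ is not identically zero on $\cO'$.

\emph{A subgroup with few fixed points.} For distinct indices $i,j,k,l$, let
\[
H=\{\varepsilon\in\Gamma\ :\ \varepsilon_i=\varepsilon_j,\ \varepsilon_k=\varepsilon_l\}.
\]
This group preserves $\cO'$, since for $m=4$ it lies in $SO(4)$. Let $\widehat H$ be the group of characters of $H$ which are trivial on $(-1,\dots,-1)$. Then $\widehat H\simeq(\ZZ/2)^{m-3}$, and it is generated by the characters $\chi_{rs}=\varepsilon_r\varepsilon_s$. The function $\Phi_{rs}$ transforms under $H$ by $\chi_{rs}$.

The isotypic subspaces of $\CC^m$ under $H$ are $\langle e_i,e_j\rangle$, $\langle e_k,e_l\rangle$ and the remaining coordinate lines. A stable plane is the sum of its intersections with these subspaces, and the coordinate lines are not isotropic. So $H$ has exactly four fixed points in $\PP(\cO)$, namely
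\begin{equation}\label{eq:fixed}
(e_i\pm\mathrm{i}e_j)\wedge(e_k\pm\mathrm{i}e_l).
\end{equation}
The coordinate $\ell_{ik}$ is nonzero at each of them. This set of points is stable under $\Gamma$, so one of them lies in $\PP(\cO')$.

\emph{An invariant valuation.} At this smooth point, choose local parameters $t_1,\dots,t_{2m-7}$ which are eigenvectors of $H$. Expand each nonzero rational function $g$ on $\PP(\cO')$ as an iterated Laurent series in the $t$'s. Let $\omega(g)\in\ZZ^{2m-7}$ be the lexicographically smallest exponent that occurs. Then $\omega$ is a valuation with residue field $\CC$.

Let $\theta:\ZZ^{2m-7}\to\widehat H$ send an exponent to the character of the corresponding monomial. If $g$ is an eigenvector of $H$, then
\begin{equation}\label{eq:char}
\text{the character of $g$ is }\theta(\omega(g)).
\end{equation}

\emph{No component of $\Phi$ vanishes.} Choose a nonzero component $\Phi_*$ such that $\omega(\Phi_{rs}/\Phi_*)\geq0$ for all the nonzero $\Phi_{rs}$. The residues of the ratios $\Phi_{rs}/\Phi_*$ satisfy the homogeneous equations of $\cO$. They are therefore the coordinates of a nonzero point $z\in\cO$.

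If $\ell_{rs}(z)\neq0$, the corresponding ratio has valuation zero. By \eqref{eq:char}, $\chi_{rs}$ is then the character of $\Phi_*$. So all the nonzero coordinates of $z$ have the same character, and the line through $z$ is fixed by $H$. It is one of the points \eqref{eq:fixed}, which implies $\Phi_{ik}\neq0$ on $\cO'$. Since $i$ and $k$ were arbitrary, $\Phi_{rs}\neq0$ on $\cO'$ for all $r\neq s$.

\emph{Algebraic independence.} For distinct $h,r,s$, the ratio $\Phi_{hr}/\Phi_{hs}$ has character $\chi_{rs}$. We can thus find $m-3$ such ratios whose characters form a basis of $\widehat H$. Their valuations are linearly independent over $\ZZ$: a relation with coprime coefficients would give, through $\theta$, a nontrivial relation among these characters.

Distinct monomials in these ratios therefore have distinct valuations, so the ratios are algebraically independent. They have degree zero, while $\Phi_*$ has positive degree. Adding $\Phi_*$ gives $m-2$ algebraically independent elements.
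\end{proof}

\subsection{Locally nilpotent Hamiltonians}

A derivation is \emph{locally nilpotent} if each element is killed by one of its powers. The nilpotent elements of $so(m)$ give many such derivations of $\CC[\cO]$. None survives in the quotient by $\Gamma$.

\begin{prop}\label{prop:LND}
If $f\in B$ is homogeneous and not constant, then $\partial_f$ is not locally nilpotent on $B$.
\end{prop}

\begin{proof}
Let $d\geq2$ be the degree of $f$, and suppose that $\partial=\partial_f$ is locally nilpotent on $B$. The derivation $\partial$ also acts on $\CC[\cO]$, where it commutes with $\Gamma$.

We first check that it is locally nilpotent on $\CC[\cO]$, which is a case of a theorem of Vasconcelos \cite{Vas}. For nonzero $b\in B$, let $\delta(b)$ be the degree in $t$ of $e^{t\partial}b$. As $B$ is a domain, $\delta$ is additive on products. Let $g\in\CC[\cO]$ be an eigenvector of $\Gamma$ with $\partial g\neq0$. Then $g^2$ and $(\partial g)^2$ are nonzero elements of $B$, and
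\[
\big(\partial(g^2)\big)^2=4\,g^2\,(\partial g)^2 .
\]
It follows that $\delta((\partial g)^2)=\delta(g^2)-2$. Since $\partial g$ is again an eigenvector and $\delta\geq0$, some power of $\partial$ kills $g$. This applies to each $\ell_{rs}$.

Let $M$ be the largest integer such that $\partial^M\ell_{rs}\neq0$ for some $r,s$. We have $M\geq1$ because $\partial\neq0$. Put
\[
\Phi_{rs}=\partial^M\ell_{rs}.
\]
These functions are homogeneous of degree $1+M(d-1)$ and transform under $\Gamma$ like the $\ell_{rs}$. The polynomials $e^{t\partial}\ell_{rs}$ satisfy the homogeneous equations of $\cO$, and so do their coefficients of $t^M$. Hence $\Phi$ satisfies the hypotheses of proposition \ref{prop:compress}.

On the other hand, $\partial$ is a derivation of the Poisson bracket, so
\[
\binom{2M}{M}\{\Phi_{rs},\Phi_{r's'}\}=\partial^{2M}\{\ell_{rs},\ell_{r's'}\}=0 .
\]
The last equality holds because $\{\ell_{rs},\ell_{r's'}\}$ is linear in the $\ell$'s and $2M>M$. Poisson commuting functions on a symplectic variety of dimension $2m-6$ have transcendence degree at most $m-3$. This contradicts proposition \ref{prop:compress}.
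\end{proof}

\section{Tridiagonal elements and the connection graph}\label{sec:tri}

\subsection{Definition and examples}

In the representations of \cite{CFR}, the generators shift the eigenvalue of an intermediate Casimir element by at most one step. The algebraic form of this property is the tridiagonal relation of Terwilliger \cite{Ter}. Its three parameters cover the linear, quadratic, $q$-linear and $q$-quadratic lattices.

\begin{defi}
A nonscalar element $X\in A_\mu$ is \emph{tridiagonal of type} $(\beta,\gamma,\varrho)\in\CC^3$ if $A_\mu$ is generated by elements $a$ satisfying
\begin{equation}\label{eq:tri}
\big[X,\ X^2a-\beta XaX+aX^2-\gamma(Xa+aX)-\varrho a\big]=0 .
\end{equation}
\end{defi}

No condition is imposed on the degrees of $X$ or of the generators. The notion is therefore preserved by every isomorphism.

Given $X$, define the commuting operators $D(a)=Xa-aX$ and $S(a)=Xa+aX$, and put
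\begin{equation}\label{eq:Rn}
R_0=D,\qquad R_n=D^2-2n^2S+n^2(n^2-1)\quad(n\geq1).
\end{equation}
For the type $(2,2,0)$, relation \eqref{eq:tri} reads $R_0R_1a=0$.

\begin{lemm}\label{lem:CI}
For every split $I$, the element $C_I$ is tridiagonal of type $(2,2,0)$.
\end{lemm}

\begin{proof}
We may assume $0\notin I$, and we take as generators the $C_{ij}$ with $1\leq i<j\leq N$. Those with both indices inside $I$, or both outside, commute with $C_I$.

For $i\in I$ and $j\notin I$, write $C_{ij}=C_i+C_j+2\bJ^{(i)}\cdot\bJ^{(j)}$. The factor $\bJ^{(j)}$ commutes with $C_I$, and $\boldsymbol V=\bJ^{(i)}$ is a vector operator for $\bJ^I$. The classical identity for vector operators \cite{CS} is
\[
\big[C_I,[C_I,\boldsymbol V]\big]=2(C_I\boldsymbol V+\boldsymbol VC_I)-4\,\bJ^I(\bJ^I\cdot\boldsymbol V).
\]
Its last term commutes with $C_I$. Hence $R_0R_1C_{ij}=0$.
\end{proof}

Taking symbols for $X=C_{ij}$ and $a=C_{jh}$, with $i,j,h$ distinct, gives
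\begin{equation}\label{eq:osc}
\partial_{p_{ij}}^2\,g=4p_{ij}\,g\qquad\text{for}\quad g=\{p_{ij},p_{jh}\}\neq0 .
\end{equation}
The same holds in every $B_Q$ with $i,j,h\in Q$.

\begin{lemm}\label{lem:band}
If $X$ is tridiagonal of type $(2,2,0)$, then every element of $A_\mu$ is killed by a product of operators $R_n$.
\end{lemm}

\begin{proof}
Regard $R_n$ as a polynomial $R_n(s,t)$ in the left and right multiplications by $X$, so that $D=s-t$ and $S=s+t$. Its zero set is the irreducible curve
\[
Z_n=\big\{\big(x^2-\tfrac14,\ (x+n)^2-\tfrac14\big)\ :\ x\in\CC\big\}.
\]
If $(s,t)\in Z_n$ and $(t,r)\in Z_{n'}$, then $(s,r)$ lies in $Z_{n+n'}\cup Z_{|n-n'|}$.

The elements with the stated property form a subspace containing $1$ and the generators. Suppose that $a$ and $b$ are killed by products $P$ and $P'$. The linear map $s^it^jr^k\mapsto X^iaX^jbX^k$ vanishes on the ideal generated by $P(s,t)$ and $P'(t,r)$. By the Nullstellensatz, this ideal contains a product of polynomials $R_n(s,r)$. That product kills $ab$.
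\end{proof}

\subsection{Degree of a tridiagonal element}

\begin{prop}\label{prop:deg}
A tridiagonal element has degree two, and its type satisfies $\beta=2$ and $\gamma\neq0$. After an affine change, it has type $(2,2,0)$. Its symbol $f$ then has the following property:
\begin{equation}\label{eq:star}
\text{each homogeneous element of $B$ is killed by a product of operators $\partial_f$ and $\partial_f^2-4n^2f$,}
\end{equation}
where the $n$ are positive integers.
\end{prop}

\begin{proof}
Let $X$ be tridiagonal, with degree $d\geq2$ and symbol $f$. As $X$ is not central, $b=[X,a]$ is nonzero for one of the generators $a$. Relation \eqref{eq:tri} gives
\[
X^2b-\beta XbX+bX^2-\gamma(Xb+bX)-\varrho b=0 .
\]
The term of highest degree is $(2-\beta)f^2\bar b$. Hence $\beta=2$, and \eqref{eq:tri} becomes $D(D^2-\gamma S-\varrho)a=0$.

The operator $D$ raises the degree by at most $d-1$ and induces $\partial_f$ on $B$. The operator $S$ raises it by $d$ and induces multiplication by $2f$.

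Suppose that $\gamma=0$. By the Leibniz rule, every nonzero $a\in A_\mu$ is then killed by a monic polynomial in $D$, of some degree $k$. Since $d-1>0$, the highest term of this relation is $\partial_f^k\bar a=0$. So $\partial_f$ is locally nilpotent, contradicting proposition \ref{prop:LND}.

Thus $\gamma\neq0$, and $2X/\gamma+\varrho/\gamma^2$ has type $(2,2,0)$. We replace $X$ by this element and apply lemma \ref{lem:band}. If $d>2$, then $2(d-1)>d$, and each $R_n$ with $n\geq1$ induces $\partial_f^2$ on $B$. Again $\partial_f$ would be locally nilpotent. Therefore $d=2$. In this case $R_n$ induces $\partial_f^2-4n^2f$, which gives \eqref{eq:star}.
\end{proof}

\subsection{Classification}

Property \eqref{eq:star} is inherited by the restriction of $f$ to any $B_Q$. We shall use it in the following form. Suppose that $g$ and $\varphi$ are nonzero homogeneous elements of $B_Q$. Then
\begin{equation}\label{eq:freq}
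\partial_f^2g=4\varphi g\ \text{ and }\ \partial_f\varphi=0\qquad\Longrightarrow\qquad\varphi=n^2f\ \text{ for an integer }n\geq1 .
\end{equation}
Indeed, no power of $\partial_f$ kills $g$, and $\partial_f^2-4n^2f$ multiplies each $\partial_f^kg$ by $4(\varphi-n^2f)$. The claim follows because $B_Q$ is a domain.

\begin{lemm}\label{lem:four}
Let $|Q|=4$, and let $f\in B_Q$ be homogeneous of degree two and satisfy \eqref{eq:star}. Then $f=c\,x_r$ for some $r\in\{1,2,3\}$ and some integer $c\geq0$.
\end{lemm}

\begin{proof}
Suppose that $f$ is not a multiple of any $x_r$. Complete it to a basis $f,x$ of the span of the $x_r$. By \eqref{eq:D4}, $\partial_fx$ is a nonzero multiple of $F$, and $F^2=G(x)$, where $G$ has degree exactly three over $\CC[f]$. It follows that $\partial_fF$ is a nonzero multiple of $G'(x)$.

The ring $\CC[f,x,F]$ has the $\CC[f]$-basis $x^k$, $x^kF$. Give $f$, $x$ and $F$ the weights $0$, $2$ and $3$. The preceding formulas show that $\partial_f$ raises every positive weight by exactly one. The elements $\partial_f^kx$ are therefore linearly independent over $\CC[f]$, contradicting \eqref{eq:star}.

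So $f=c\,x_r$. If $c\neq0$, then \eqref{eq:osc} allows us to apply \eqref{eq:freq} with $\varphi=c^2x_r$. This gives $c=n^2$.
\end{proof}

\begin{prop}\label{prop:symbol}
A nonzero $f\in B_2$ satisfying \eqref{eq:star} is of the form $u\,p_I$, for a split $I$ and a positive integer $u$.
\end{prop}

\begin{proof}
Write $f=\sum_{1\leq i<j\leq N}f_{ij}\,p_{ij}$, with $f_{ij}=f_{ji}$. Adding the same constant to all the $f_{ij}$ does not change $f$.

Restrict to $Q=\{0,i,j,k\}$. By lemma \ref{lem:four}, two of the numbers $f_{ij}$, $f_{jk}$, $f_{ik}$ are equal, and the third exceeds them by a nonnegative integer. All differences between the coefficients are thus integers, and we may assume that the $f_{ij}$ are integers with minimum zero. They satisfy
\[
f_{ik}\geq\min(f_{ij},f_{jk}).
\]
For each integer $t\geq1$, the condition ``$i=j$ or $f_{ij}\geq t$'' is then an equivalence relation on $\{1,\dots,N\}$. It has more than one class, since some $f_{ij}$ is zero. Any two classes, for any values of $t$, are nested or disjoint. Summing $p_I$ over all $t$ and over all classes $I$ with at least two elements, we obtain
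\[
f=\sum_{I\in\cT}u_I\,p_I .
\]
Here $\cT$ is a nonempty set of pairwise compatible splits, and the $u_I$ are positive integers.

Suppose that $\cT$ contains two distinct splits. Restrict to the set $Q=\{i,j,h,k,l\}$ provided by lemma \ref{lem:splits}. The only splits of $Q$ compatible with both $\{i,j\}$ and $\{k,l\}$ are these two. Hence $f$ restricts to $u\,p_{ij}+u'p_{kl}$ with $u,u'>0$.

The element $g=\{p_{ij},p_{jh}\}$ and its bracket with $p_{ij}$ both Poisson commute with $p_{kl}$. So \eqref{eq:osc} gives $\partial_f^2g=4u^2p_{ij}\,g$. By \eqref{eq:freq},
\[
u^2p_{ij}=n^2(u\,p_{ij}+u'p_{kl})
\]
for some $n\geq1$. This is impossible, as $p_{ij}$ and $p_{kl}$ are linearly independent. Thus $\cT$ has a single element.
\end{proof}

\begin{theo}\label{th:tri}
Let $N\geq3$ and $\mu\in\CC^{N+1}$. The tridiagonal elements of $A_\mu$ are the elements $uC_I+w$, where $I$ is a split, $u\in\CC\setminus\{0\}$ and $w\in\CC$. Those of type $(2,2,0)$ are exactly the $C_I$.
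\end{theo}

\begin{proof}
An affine change only modifies the type of a tridiagonal element. By lemma \ref{lem:CI} and proposition \ref{prop:deg}, it suffices to show that an element $X$ of type $(2,2,0)$ is one of the $C_I$.

By propositions \ref{prop:deg} and \ref{prop:symbol}, and since $B_1=0$, we have $X=uC_I+w$ with $u$ a positive integer. Let $D$, $S$ and $R_n$ now denote the operators attached to $C_I$. Choose a generator $a$ satisfying \eqref{eq:tri} with $b=[X,a]\neq0$. Then
\[
(u^2D^2-2uS-4w)\,b=0 .
\]
On the module $\CC[D,S]\,b$, we may therefore substitute $S=uD^2/2-2w/u$. For $n\geq1$ this gives
\begin{equation}\label{eq:subs}
R_n=(1-n^2u)\,D^2+\frac{4n^2w}{u}+n^2(n^2-1).
\end{equation}

By lemma \ref{lem:band} applied to $C_I$, some product of the $R_n$ kills $b$. Suppose that none of the polynomials \eqref{eq:subs} is zero. Then a nonzero polynomial $P(D)$ kills $b$, and so does $P(D)P(-D)$, which acts as a nonzero polynomial in $S$. This cannot happen, because $S^kb$ has degree exactly $\deg b+2k$.

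So \eqref{eq:subs} vanishes identically for some $n\geq 1$. Then $n^2u=1$, which forces $n=u=1$, and then $w=0$.
\end{proof}

\subsection{The connection graph}

The maximal sets of pairwise compatible splits correspond to the trivalent trees with leaves labeled by $\cN$, each internal edge giving one split \cite{SS}. There are $(2N-3)!!$ such trees, with $N-2$ internal edges each. They are the coupling schemes of $N$ spins. Theorem \ref{th:tri} and lemma \ref{lem:splits} give the following result.

\begin{coro}
The maximal commuting sets of tridiagonal elements of type $(2,2,0)$ in $A_\mu$ are exactly the sets of intermediate Casimir elements of the coupling schemes. Join two such sets when they differ in one element. The resulting connection graph depends only on the abstract algebra $A_\mu$.
\end{coro}

For $N=4$, this graph is the folded icosidodecahedron of \cite{CFR}. Its fifteen vertices therefore exhaust all the possibilities, for every value of the parameters.

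\section{Isomorphisms and the Regge symmetry}\label{sec:iso}

By theorem \ref{th:tri} and lemma \ref{lem:splits}, an isomorphism between two algebras $A_\mu$ and $A_\nu$ maps the set of the $C_I$ bijectively onto the corresponding set, and preserves the compatibility of splits. Counting splits shows that the two algebras have the same $N$.

\subsection{Rank two and higher}

\begin{theo}\label{th:iso}
Let $N\geq4$ and $\mu,\nu\in\CC^{N+1}$. The isomorphisms $A_\mu\to A_\nu$ are exactly the maps $C_I\mapsto C_{\pi(I)}$, where $\pi\in\fS_{N+1}$ satisfies $\nu_{\pi(i)}=\mu_i$ for all $i$. In particular, the automorphism group of $A_\mu$ is the stabilizer of $\mu$ in $\fS_{N+1}$.
\end{theo}

\begin{proof}
These maps are isomorphisms by proposition \ref{prop:perm}. Since $m\geq5$, distinct permutations act differently on the splits $\{i,j\}$, so they give distinct maps.

Conversely, let $\sigma$ be an isomorphism. A split with parts of sizes $k$ and $m-k$ is compatible with exactly
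\[
(2^k-k-2)+(2^{m-k}-(m-k)-2)=2^k+2^{m-k}-m-4
\]
other splits. This number is maximal precisely when one part has two elements. Hence $\sigma$ permutes the pairs $\{i,j\}$.

Two distinct pairs are incompatible exactly when they share an index. A maximal family of mutually incompatible pairs consists either of the three pairs in a triple, or of the $m-1\geq4$ pairs containing a given index. So $\sigma$ permutes the families of the second kind, and this defines a permutation $\pi$ of $\cN$. Each pair is the intersection of two such families, whence $\sigma(C_{ij})=C_{\pi(i)\pi(j)}$.

Applying $\sigma$ to \eqref{eq:linear} gives
\[
(m-4)\,\mu_i+\sum_j\mu_j=(m-4)\,\nu_{\pi(i)}+\sum_j\nu_j\qquad(i\in\cN).
\]
Summing over $i$ shows that $\sum_j\mu_j=\sum_j\nu_j$. As $m\neq4$, we get $\mu_i=\nu_{\pi(i)}$. Finally, the $C_{ij}$ generate $A_\mu$, so $\sigma$ is the map induced by $\pi$.
\end{proof}

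\subsection{Rank one}

For $m=4$, relation \eqref{eq:linear} determines only the sum of the $\mu_i$. This leaves room for the Regge symmetry, and we recover the result of \cite{Levy} in type $D_4$. Let $W$ be the group of transformations of the spins generated by \eqref{eq:regge} and the reflections $j_i\mapsto-j_i-1$. It is the Weyl group of type $D_4$.

\begin{prop}\label{prop:R3}
Let $N=3$. Every isomorphism $A_\mu\to A_\nu$ is a permutation of the spins followed by an isomorphism fixing $C_{12}$, $C_{23}$ and $C_{13}$. An isomorphism of the latter kind exists if and only if the spins of its source and target lie in the same $W$-orbit.
\end{prop}

\begin{proof}
The first assertion holds because $\fS_4$ induces all the permutations of the three splits.

In the presentation of appendix \ref{app:R3}, the parameters enter only through four central elements $e,\alpha,\alpha',\kappa$. The relations express each of them in terms of $C_{12}$, $C_{23}$ and $C_{13}$. So an isomorphism fixing these generators exists exactly when $e,\alpha,\alpha',\kappa$ take the same values on both sides. It is shown in the appendix that these four functions separate the $W$-orbits.
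\end{proof}

\subsection{The automorphism group of $sR(N)$}

\begin{theo}\label{th:aut}
For every $N\geq3$, the group of all automorphisms of $sR(N)$ is $\fS_{N+1}$.
\end{theo}

\begin{proof}
The action of proposition \ref{prop:perm} is faithful, since it permutes the algebraically independent elements $C_i$. Let $\sigma$ be any automorphism. It preserves the center $\cZ$. For each $\nu\in\CC^m$, it therefore induces an isomorphism $A_\mu\to A_\nu$ for some $\mu$.

Suppose that $N\geq4$. By theorem \ref{th:iso}, for each $\nu$ there is a permutation $\pi$ such that all the elements
\[
\sigma(C_i)-C_{\pi(i)},\qquad\sigma(C_{ij})-C_{\pi(i)\pi(j)}
\]
vanish in $A_\nu$. Since $sR(N)$ is free over $\cZ$, this condition on $\nu$ is Zariski closed for each fixed $\pi$. The space $\CC^m$ is irreducible, so a single $\pi$ works for all $\nu$. By freeness, these elements are then zero in $sR(N)$, and $\sigma=\pi$.

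For $N=3$, the same argument and proposition \ref{prop:R3} allow us to assume that $\sigma$ fixes $C_{12}$, $C_{23}$ and $C_{13}$. It then fixes $e$, $\alpha$, $\alpha'$ and $\kappa$. We use the coordinates $e,y_1,y_2,y_3$ of $\cZ$ given in \eqref{eq:y}.

By \eqref{eq:inv}, $\sigma$ fixes $y_2^2-y_3^2$ and $y_2^2-y_1^2$. Unique factorization implies that it acts linearly on the span of the $y_r$. This linear map preserves the three rank two forms $y_r^2-y_s^2$ and their kernels, so $\sigma(y_r)=\pm y_r$. The invariance of $\kappa$ forces the product of the three signs to be $+1$.

These four sign changes are those induced by the Klein subgroup of $\fS_4$, which fixes $C_{12}$, $C_{23}$ and $C_{13}$. Hence $\sigma\in\fS_4$.
\end{proof}

\section{Conclusion}\label{sec:conclu}

The intermediate Casimir elements can be recognized inside the abstract algebra $A_\mu$. This determines all the isomorphisms between special Racah algebras, and shows that the Regge isomorphism is confined to rank one. Several neighbouring questions are not settled by our proof.

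\paragraph{Wider bands.} One may replace \eqref{eq:tri} by any nonzero polynomial relation between the left and right multiplications by $X$. We expect that $X$ must then be a polynomial in a single $C_I$.

\paragraph{Endomorphisms.} Is every injective endomorphism of $A_\mu$ surjective? Surjectivity was needed above to know that the image of $C_I$ is tridiagonal on the whole target algebra.

\paragraph{The algebra $R(N)$.} We have considered only the special quotient. For the Racah algebra $R(N)$ itself, the action of an automorphism on the additional Casimir elements has to be understood.

\paragraph{$q$-deformation.} For the central quotients of the special Askey--Wilson algebras, the natural analogue of theorem \ref{th:tri} would identify the tridiagonal elements with the simple closed curves on a punctured sphere. It would show to what extent the braid group action of \cite{CFPR} accounts for all the isomorphisms.

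\appendix

\section{Presentation and invariants in rank one}\label{app:R3}

The algebra $sR(3)$ is generated by the central elements $C_0,\dots,C_3$ and by $K=C_{12}$ and $L=C_{23}$. Its defining relations are \cite{CFR,CGPV}
\begin{align*}
\tfrac12\big[K,[K,L]\big]&=K^2+(KL+LK)-eK-\alpha,\\
\tfrac12\big[L,[L,K]\big]&=L^2+(KL+LK)-eL-\alpha',\\
\tfrac14[K,L]^2&=\tfrac12(K^2L+LK^2+KL^2+L^2K)-(K+L)^2\\
&\qquad-\tfrac e2(KL+LK-2K-2L)-\alpha'K-\alpha L-\kappa,
\end{align*}
and $C_{13}=e-K-L$. The coefficients are
\begin{gather*}
e=C_0+C_1+C_2+C_3,\qquad\alpha=(C_1-C_2)(C_3-C_0),\qquad\alpha'=(C_1-C_0)(C_3-C_2),\\
\kappa=(C_1C_3-C_0C_2)(C_0-C_1+C_2-C_3)+(C_1+C_3)(C_0+C_2).
\end{gather*}
In terms of
\begin{equation}\label{eq:y}
y_1=C_1+C_2-C_3-C_0,\qquad y_2=C_1-C_2+C_3-C_0,\qquad y_3=C_1-C_2-C_3+C_0,
\end{equation}
they read
\begin{equation}\label{eq:inv}
4\alpha=y_2^2-y_3^2,\qquad4\alpha'=y_2^2-y_1^2,\qquad4\kappa=y_1y_2y_3-(e+1)\,y_2^2+e^2 .
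\end{equation}
In particular, $e,\alpha,\alpha',\kappa$ are algebraically independent.

Put $\lambda_i=2j_i+1$, so that $C_i=(\lambda_i^2-1)/4$. Introduce the orthonormal coordinates
\begin{align*}
2z_0&=\lambda_1+\lambda_2+\lambda_3+\lambda_0,&2z_1&=\lambda_1+\lambda_2-\lambda_3-\lambda_0,\\
2z_2&=\lambda_1-\lambda_2+\lambda_3-\lambda_0,&2z_3&=\lambda_1-\lambda_2-\lambda_3+\lambda_0.
\end{align*}
The transformation \eqref{eq:regge} is $(z_0,z_1,z_2,z_3)\mapsto(z_0,-z_1,-z_2,-z_3)$. Hence $W$ is generated by the reflections $\lambda_i\mapsto-\lambda_i$ and $z_0\mapsto-z_0$. Their roots generate a root system of type $D_4$, so $|W|=192$.

We have $2y_1=z_0z_1+z_2z_3$, $2y_2=z_0z_2+z_1z_3$ and $2y_3=z_0z_3+z_1z_2$. Let $E_k$ be the $k$th elementary symmetric function of $z_0^2,\dots,z_3^2$. Then
\begin{align*}
4(e+1)&=E_1,&16\,\alpha&=(z_0^2-z_1^2)(z_2^2-z_3^2),\\
16\,(4\kappa-e^2)&=2E_3-E_1\,(z_0^2z_2^2+z_1^2z_3^2),&16\,\alpha'&=(z_0^2-z_3^2)(z_2^2-z_1^2).
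\end{align*}
These four polynomials are even in each $z_r$ and in each $\lambda_i$, so they are $W$-invariant. They are algebraically independent and homogeneous, of degrees $2,4,4,6$, whose product is $|W|$. They therefore generate the ring of $W$-invariants, and separate the $W$-orbits.

\end{document}
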